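\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\def\fa{{\mathfrak a}}
\def\fb{{\mathfrak b}}
\def\fc{{\mathfrak c}}
\def\fm{{\mathfrak m}}
\def\bC{{\mathbb C}}
\def\bN{{\mathbb N}}
\def\bP{{\mathbb P}}
\def\bQ{{\mathbb Q}}
\def\bZ{{\mathbb Z}}
\def\cD{{\mathcal D}}
\def\cF{{\mathcal F}}
\def\cG{{\mathcal G}}
\def\cH{{\mathcal H}}
\def\cI{{\mathcal I}}
\def\cJ{{\mathcal J}}
\def\cK{{\mathcal K}}
\def\cL{{\mathcal L}}
\def\cM{{\mathcal M}}
\def\cN{{\mathcal N}}
\def\cO{{\mathcal O}}
\def\cT{{\mathcal T}}
\def\cV{{\mathcal V}}
\def\cY{{\mathcal Y}}
\def\ocA{\bar{\mathcal A}}
\def\tY{\widetilde{Y}}
\def\Gr{{\rm Gr}}
\def\Sp{{\rm Sp}}
\def\hSp{\widehat{\rm S}{\rm p}}
\def\rk{\operatorname{rk}}
\def\ep{\varepsilon}
\def\mwedge{{\textstyle\bigwedge}}

\begin{document}
\title[Exact formulas for the spectrum]{Exact formulas for the spectrum of arbitrary subvarieties in terms of multiplier ideals}
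\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We express every coefficient of the spectrum of an arbitrary subvariety, as defined by Dimca, Maisonobe and Saito, in terms of multiplier ideals.
For an exponent at most $1$ the coefficient is the generic rank of a graded module on the fiber of the normal cone.
This replaces their inequality by an equality, and extends Budur's theorem to all subvarieties.
For the other exponents we use mixed multiplier ideals with auxiliary ideals.
Powers of the maximal ideal suffice in the last unit interval, whereas for each intermediate exponent no finite list of ideals fixed in advance does.
Conversely, we compute all the inner jumping multiplicities of an ideal from the spectra of the subvarieties defined by its general elements.
We also give sharp bounds for the integer shifts relating exponents to jumping coefficients and to roots of the $b$-function.
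\end{abstract}
\maketitle

\bigskip\centerline{\bf Introduction}

\bigskip\noindent
Budur [3] proved that, for exponents in $(0,1]$, the coefficients of Steenbrink's spectrum of a hypersurface are the dimensions of certain quotients of multiplier ideals, see also [5].
Dimca, Maisonobe and Saito [8] defined the spectrum of an arbitrary subvariety, and obtained an inequality which generalizes part of this theorem.
We prove here an exact formula for every exponent, with no hypothesis on the subvariety or on the point.

Let $Y$ be a smooth complex algebraic variety or a complex manifold of dimension $n$.
Let $X\subset Y$ be defined by a nonzero coherent ideal $\fa$, not necessarily radical, and let $\fm$ be the ideal of a point $x\in X$.
Everything below is local at $x$.
The fiber $(N_XY)_x$ of the normal cone is the spectrum of $\ocA/\fm\ocA$, where $\ocA=\bigoplus_{i\in\bN}\fa^i/\fa^{i+1}$.
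Let $\Lambda$ be an irreducible component of this fiber, with function field $K(\Lambda)$.
Put
$$
d_{\Lambda}=\dim\Lambda,\qquad n_{\Lambda}=n-d_{\Lambda},\qquad
\rk_{\Lambda}M=\dim_{K(\Lambda)}M\otimes_{\ocA}K(\Lambda)
$$
for an $\ocA$-module $M$.
The nonreduced spectrum $\hSp(X,\Lambda)=\sum_{\alpha}m_{\Lambda,\alpha}t^{\alpha}$ is recalled in (1.1).
Its exponents lie in $(0,n_{\Lambda}+1]$.
The letter $\beta$ always denotes an element of $(0,1]\cap\bQ$.

We write $\cJ(\fa^{c}\,\fb^{c'}\cdots)$ for the mixed multiplier ideals [14].
For $0<\ep\ll1$ put
$$
\cG(\alpha)=\cJ(\fa^{\alpha-\ep})/\cJ(\fa^{\alpha}),\qquad
\cM(\beta)=\bigoplus_{i\in\bN}\cG(\beta+i),\qquad
\mu_{\Lambda,\beta}=\rk_{\Lambda}\cM(\beta).
$$
Theorem~1 of [8] states that $0\le m_{\Lambda,\beta}\le\mu_{\Lambda,\beta}$, and that $m_{\Lambda,\beta}=\mu_{\Lambda,\beta}$ if the support of $\cM(\beta)$ lies in $\Lambda$ near a general point of $\Lambda$.
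Its last part is obtained by applying this equality to a transversal slice.

Call an ideal $\fb$ {\it admissible} if it is the unit ideal outside $X$.
For such $\fb$, for $\alpha\in\bQ_{>0}$ and for $0<\ep\ll\delta\ll1$, put
$$
\cK(\alpha;\fb)=\cJ(\fa^{\alpha-\ep}\,\fb)/\cJ(\fa^{\alpha-\ep}\,\fb\,\fm^{\delta}),\qquad
\kappa_{\Lambda,\beta}(\fb)=\rk_{\Lambda}\bigoplus_{i\in\bN}\cK(\beta+i;\fb).
$$
We omit $\fb$ when $\fb=\cO_Y$.
The space $\cK(\alpha)$ is a quotient of $\cG(\alpha)_x$.
It was introduced for hypersurfaces by Budur [3], and its dimension is called the inner jumping multiplicity.
Finally, let $\tau_{\Lambda,\beta}=\rk_{\Lambda}\Gamma_{\fm}\cM(\beta)$, where $\Gamma_{\fm}$ denotes the submodule of elements killed by a power of $\fm$.

\medskip\noindent
{\bf Theorem~1.} {\it For every $\Lambda$ and every $\beta\in(0,1]\cap\bQ$,
$$
m_{\Lambda,\beta}=\kappa_{\Lambda,\beta}.
$$
Consequently $\tau_{\Lambda,\beta}\le m_{\Lambda,\beta}\le\mu_{\Lambda,\beta}$.}

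\medskip
For a hypersurface the equality is Budur's theorem.
Under the support hypothesis of [8] we have $\tau_{\Lambda,\beta}=\mu_{\Lambda,\beta}$, so the equality proved there is recovered.
In general $m_{\Lambda,\beta}$ can take every value between the two bounds while the module $\cM(\beta)$ stays the same, see Example~(4.1).

To reach all the exponents, take a resolution $\pi:\tY\to Y$ of $\fa$ and $\fm$ as in (1.2), with $E=\pi^{-1}(X)_{\rm red}$, and local coordinates $y_1,\dots,y_n$ at $x$.
Let $\cI_j\subset\cO_{\tY}$ be the ideal of the zero scheme of
$$
\pi^*(dy_1\wedge\dots\wedge dy_j)\in\Gamma\bigl(\tY,\Omega^j_{\tY}(\log E)\bigr),
$$
with $\cI_0=\cO_{\tY}$.
Choose an effective divisor $A$ supported on $E$ and ideals $\fb_0,\dots,\fb_n$ of $\cO_Y$ with $\fb_j\cO_{\tY}=\cI_j(-A)$.
For instance, $\fb_j=\pi_*\cI_j(-A)$ will do if $-A$ is sufficiently $\pi$-ample.
These ideals are admissible.

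\medskip\noindent
{\bf Theorem~2.} {\it The function $(k_0,\dots,k_n)\mapsto\kappa_{\Lambda,\beta}(\fb_0^{k_0}\cdots\fb_n^{k_n})$ is given on all of $\bN^{n+1}$ by a polynomial of degree at most $n_{\Lambda}$.
Extend it to $\bZ^{n+1}$ by this polynomial. Then for every $\Lambda$}
$$
\hSp(X,\Lambda)=\frac{1}{(1-t)^{d_{\Lambda}}}\sum_{\beta}\sum_{I\subset\{1,\dots,n\}}(-1)^{|I|}\,
\kappa_{\Lambda,\beta}\Bigl(\prod_{j\in I}\fb_j\fb_{j-1}^{-1}\Bigr)\,t^{\beta+|I|}.
$$

\medskip
By Newton interpolation, each $m_{\Lambda,\beta+k}$ is therefore an integral linear combination of the ranks $\kappa_{\Lambda,\beta}(\fb)$, where $\fb$ runs over the products of at most $n_{\Lambda}$ of the $\fb_j$.
The coefficients depend only on $n$, $d_{\Lambda}$ and $k$.

The ideals $\fb_j$ depend on $X$ through the resolution, and one would prefer a formula involving only $\fa$ and $\fm$.
The next theorem gives such a formula on $(n_{\Lambda},n_{\Lambda}+1]$.
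It also shows that there is none for any exponent in $(1,n_{\Lambda}]$, already for hypersurfaces (where $n_{\Lambda}=n-1$).
For $\gamma\in[0,1)\cap\bQ$, an integer $k\ge1$ and $0<\delta\ll1$, put
$$
\nu_{\Lambda,\gamma}(k)=\rk_{\Lambda}\bigoplus_{i\in\bN}\cJ(\fa^{\gamma+i}\,\fm^{k-\delta})/\cJ(\fa^{\gamma+i}\,\fm^{k}).
$$

\medskip\noindent
{\bf Theorem~3.} {\it {\rm (i)} For every $\Lambda$ and every $\gamma\in[0,1)\cap\bQ$,
$$
m_{\Lambda,\,n_{\Lambda}+1-\gamma}=\sum_{k=1}^{n_{\Lambda}+1}(-1)^{k-1}\binom{n_{\Lambda}+1}{k}\nu_{\Lambda,\gamma}(k).
$$
{\rm (ii)} Let $n\ge3$ and $\alpha\in(1,n-1]\cap\bQ$, and let $\fc_1,\dots,\fc_q$ be any nonzero ideals of $\cO_{\bC^n,0}$.
Then there are nonzero polynomials $f,f'$ vanishing at $0$ whose spectra at $0$ have different coefficients of $t^{\alpha}$, although
$$
\cJ(f^c\,\fc_1^{c_1}\cdots\fc_q^{c_q})_0=\cJ(f'^{\,c}\,\fc_1^{c_1}\cdots\fc_q^{c_q})_0
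$$
for all rational $c\in[0,1)$ and $c_1,\dots,c_q\ge0$.}

\medskip
Adding $1$ to $c$ only multiplies these ideals by $f$ and $f'$, so the range $c\ge1$ gives no further numerical information.

Budur's theorem can also be read as computing all the inner jumping multiplicities from the spectrum.
In general the spectrum of $X$ alone misses some classes of jumping coefficients modulo $\bZ$, see Example~(4.3).
Let $f=(f_1,\dots,f_r)$ be generators of $\fa$, let $\ell=\dim(N_XY)_x$, and let $g_1,\dots,g_{\ell}$ be general $\bC$-linear combinations of the $f_j$.
Let $X_k$ be defined by $g_1,\dots,g_k$ for $1\le k\le\ell$.
We shall see that $(N_{X_k}Y)_x=\bC^k$, and we write $m_{x,\alpha}(X_k)$ for the coefficients of the corresponding spectrum.

\medskip\noindent
{\bf Theorem~4.} {\it {\rm (i)} For every $\beta\in(0,1]\cap\bQ$ and $i\in\bN$,
$$
\dim\cK(\beta+i)=\sum_{k=1}^{\ell}\binom{i}{k-1}m_{x,\beta}(X_k)
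\ \ge\ \sum_{\Lambda}\binom{i}{d_{\Lambda}-1}\deg\Lambda\cdot m_{\Lambda,\beta}.
$$
In particular, if $m_{\Lambda,\beta}\ne0$, then $\beta+j$ is a jumping coefficient at $x$ for every integer $j\ge d_{\Lambda}-1$.

\smallskip\noindent
{\rm (ii)} Assume $Y$ algebraic, and let $b_f(s)$ be the $b$-function of {\rm [4]}.
If $m_{\Lambda,\alpha}\ne0$, then $\alpha+i$ is a root of $b_f(-s)$ for some integer $i\le d_{\Lambda}-1$.}

\medskip
This makes Theorem~3 of [8] effective, and both bounds $d_{\Lambda}-1$ are sharp, see Example~(4.4).
In Remark~4.8 of [8] it was asked whether the shift $j$ can be bounded by $n-1$.
That weaker bound also follows from Skoda's theorem, cf.\ [10].

Part (i) gives a Hodge-theoretic meaning to the coefficients in the Poincar\'e series of the multiplier ideals of an $\fm$-primary ideal.
The rationality of this series was proved in [11], [1] for surfaces and in [2], [16] in any dimension.
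For its relation with spectra on surfaces, see [11], [13].
The closest result to (ii) is due to Dirks [9].
For a local complete intersection of codimension $r$ with minimal exponent $\widetilde\alpha>r-1$, he shows that the exponents of the reduced spectrum are at least $\widetilde\alpha-r+1$.

Our starting point is the description of nearby cycles on a resolution which was used by Denef and Loeser [7] and then by Budur [3].
We apply it over a general point of $\bP(\Lambda)$ in the blow-up of $X$.
Van Proeyen and Veys [20] passed to a resolution in a similar way for the zeta function of the Verdier monodromy.
For homogeneous polynomials, Budur and Saito [6] expressed the spectrum by Euler characteristics of logarithmic forms.
We convert such Euler characteristics into multiplier ideals by splitting the logarithmic tangent bundle on a higher model.

Section~1 computes the spectrum on a resolution.
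Section~2 deduces the first three theorems.
Section~3 treats general elements and the $b$-function, and Section~4 contains examples.

\bigskip\bigskip
\centerline{\bf 1. Spectrum on a resolution}

\bigskip
In this section both the spectrum and the ranks $\kappa_{\Lambda,\beta}(\fb)$ are written as Euler characteristics.

\medskip\noindent
{\bf 1.1.~Spectrum.}
We recall the definition from [8], 1.1--1.2.
The deformation to the normal cone is the closure $\cY$ of
$$
\{(y,z,v)\in Y\times\bC^r\times\bC^*\mid f_j(y)=vz_j\ \text{for all }j\}
$$
in $Y\times\bC^r\times\bC$.
Its fiber over $v=0$ is $N_XY$, and the Verdier specialization [21] is the nearby cycle complex $\psi_v\bQ_{\cY}$.
For a general point $\xi\in\Lambda$, the groups $H^j_{\xi}=\cH^j(\psi_v\bC_{\cY})_{\xi}$ carry mixed Hodge structures by [18].
The monodromy is induced by $\log v\mapsto\log v+2\pi i$.
Let $H^j_{\xi,\lambda}$ be the $\lambda$-eigenspace of its semisimple part.
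For $k\in\bZ$ and $\lambda=\exp(-2\pi i\beta)$, the definition reads
$$
m_{\Lambda,\beta+k}=\sum_j(-1)^{j-n_{\Lambda}}\dim\Gr_F^{n_{\Lambda}-k}H^j_{\xi,\lambda}.
\leqno(1.1.1)
$$

\medskip\noindent
{\bf 1.2.~Resolutions.}
We shrink $Y$ around $x$ whenever needed, and trivialize $\omega_Y$.
By a {\it resolution} we mean a composition $\pi:\tY\to Y$ of blow-ups along smooth centers lying over $X$ such that
$$
\fa\cO_{\tY}=\cO_{\tY}(-D),\qquad\fm\cO_{\tY}=\cO_{\tY}(-G),
$$
where $D,G$ are divisors and $E=D_{\rm red}$ has simple normal crossings.
By Hironaka's theorem, resolutions exist, and any one is dominated by another on which finitely many given admissible ideals become invertible.
Write $D=\sum_{i\in S}a_iE_i$, and for $\alpha\in\bQ$ put
$$
S_x=\{i\mid\pi(E_i)=\{x\}\},\qquad S_{\alpha}=\{i\mid\alpha a_i\in\bZ\},
$$
$$
P=\sum_{i\in S_x}E_i,\qquad Q_{\alpha}=\sum_{i\in S_{\alpha}}E_i,\qquad P_{\alpha}=\sum_{i\in S_{\alpha}\cap S_x}E_i.
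$$
Thus $P=G_{\rm red}$ is the reduced fiber over $x$, and it is projective.

The map $\pi$ factors through a morphism $\rho:\tY\to B$, where $B\subset Y\times\bP^{r-1}$ is the blow-up of $\fa$.
We have $\rho^*\cO(1)=\cO_{\tY}(-D)$, and write $\cF(i)=\cF\otimes\rho^*\cO(i)$.
Define
$$
\cT=\Theta_{\tY}(-\log E),\qquad
\cL_{\alpha}=\omega_{\tY}(E-\lceil\alpha D\rceil)|_{P_{\alpha}},
$$
so that $\cL_{\alpha+i}=\cL_{\alpha}(i)$.

The variety $W=\bP(\Lambda)$ is an irreducible component, of dimension $d_{\Lambda}-1$, of the reduced fiber $B_x=\rho(P)$.
For a coherent sheaf $\cF$ on $P$ put
$$
\chi_{\Lambda}(\cF)=\sum_q(-1)^q\,{\rm rank}_W\,R^q\rho_*\cF.
$$
This is additive in $\cF$.
By generic flatness it equals the Euler characteristic of the restriction of $\cF$ to the fiber of $P\to B_x$ over a general point $w\in W$.
This fiber has dimension $n_{\Lambda}$.

The sum $\bigoplus_{i\in\bN}H^0(P,\cF(i))$ is a graded module over $(\ocA/\fm\ocA)_{\rm red}$, because $P$ is reduced, and the associated sheaf on $B_x$ is $\rho_*\cF$.
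Suppose that $H^q(P,\cF(i))=0$ for all $q>0$ and $i\ge0$.
For $i\gg0$ these groups are $H^0(B_x,R^q\rho_*\cF(i))$, so $R^q\rho_*\cF=0$ for $q>0$.
In this case we get
$$
\rk_{\Lambda}\bigoplus_{i\in\bN}H^0(P,\cF(i))=\chi_{\Lambda}(\cF).
\leqno(1.2.1)
$$

We shall use two standard facts, see [14], 9.2.19 and 9.4.1, and [15] for the relative vanishing theorem in the analytic case.

\smallskip\noindent
(a) If $\fc_j\cO_{\tY}=\cO_{\tY}(-C_j)$ with $C_j$ supported on $E$, and $c_j\in\bQ_{\ge0}$, then
$$
{\mathbf R}\pi_*\,\omega_{\tY}\bigl(-\lfloor\textstyle\sum_jc_jC_j\rfloor\bigr)=\cJ\bigl(\prod_j\fc_j^{c_j}\bigr).
$$
(b) If $\sigma:Y'\to\tY$ is a morphism of resolutions and $\Delta$ is a $\bQ$-divisor supported on $E$, then
${\mathbf R}\sigma_*\,\omega_{Y'}(-\lfloor\sigma^*\Delta\rfloor)=\omega_{\tY}(-\lfloor\Delta\rfloor)$.

\smallskip
For a hypersurface and $\fb=\cO_Y$, the first part of the next lemma is in [3], Section~2.

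\medskip\noindent
{\bf 1.3.~Lemma.} {\it Let $\fb$ be an admissible ideal such that $\fb\cO_{\tY}$ is invertible.

\smallskip\noindent
{\rm (i)} For $\alpha>0$ we have $\cK(\alpha;\fb)=H^0(P,\cL_{\alpha}\otimes\fb\cO_{\tY})$, and the higher cohomology of this sheaf vanishes.

\smallskip\noindent
{\rm (ii)} We have $\kappa_{\Lambda,\beta}(\fb)=\chi_{\Lambda}(\cL_{\beta}\otimes\fb\cO_{\tY})$.

\smallskip\noindent
{\rm (iii)} Let $\sigma:Y'\to\tY$ be a morphism of resolutions, and let $\cL'_{\beta}$ be the analogue of $\cL_{\beta}$ on $Y'$.
Then $\chi_{\Lambda}(\cL'_{\beta}\otimes\sigma^*\cV)=\chi_{\Lambda}(\cL_{\beta}\otimes\cV)$ for every vector bundle $\cV$ on $\tY$.}

\medskip\noindent
{\it Proof.}
Comparing coefficients gives
$$
\lfloor(\alpha-\ep)D\rfloor=\lceil\alpha D\rceil-E,\qquad
\lfloor(\alpha-\ep)D+\delta G\rfloor=\lceil\alpha D\rceil-E+P_{\alpha}.
$$
Hence there is an exact sequence
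$$
0\to\omega_{\tY}(-\lfloor(\alpha-\ep)D+\delta G\rfloor)\to\omega_{\tY}(-\lfloor(\alpha-\ep)D\rfloor)\to\cL_{\alpha}\to0.
$$
Tensoring it with $\fb\cO_{\tY}$ and using (a) gives (i).
This identification is compatible with multiplication by $\fa$, so (1.2.1) gives (ii).
Applying (b) to the same sequence on $Y'$ gives ${\mathbf R}\sigma_*\cL'_{\beta}=\cL_{\beta}$.
The projection formula and the Leray spectral sequence then give (iii). \qed

\medskip\noindent
{\bf 1.4.~Proposition.} {\it For any resolution,}
$$
(1-t)^{d_{\Lambda}}\sum_{k\in\bZ}m_{\Lambda,\beta+k}\,t^k=\sum_{p=0}^n(-t)^p\,\chi_{\Lambda}(\cL_{\beta}\otimes\mwedge^p\cT).
\leqno(1.4.1)
$$

\medskip\noindent
{\it Proof.}
Put $\lambda=\exp(-2\pi i\beta)$, $\cN=\cO_{\tY}(-\lceil\beta D\rceil)$, and
$$
e(u)=\sum_{j,p}(-1)^j\dim\Gr_F^pH^j_{\xi,\lambda}\,u^p.
$$
It suffices to show that
$$
\sum_p(-u)^p\,\chi_{\Lambda}\bigl(\Omega^p_{\tY}(\log E)\otimes\cN|_{P_{\beta}}\bigr)=(1-u)^{d_{\Lambda}}e(u).
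\leqno(1.4.2)
$$
Indeed, the sheaf on the left is $\cL_{\beta}\otimes\mwedge^{n-p}\cT$, and (1.1.1) says that $\sum_km_{\Lambda,\beta+k}t^k=(-t)^{n_{\Lambda}}e(1/t)$.
So (1.4.1) is obtained from (1.4.2) by setting $u=1/t$ and multiplying by $(-t)^n$.

\smallskip
{\it Step 1: passage to the resolution.}
We may assume $z_1(\xi)\ne0$.
Let $B_1\subset B$ be the chart on which $f_1$ generates $\fa\cO_B$.
The open set $\{z_1\ne0\}\subset\cY$ is $B_1\times\bC^*$, where $z_1$ is the coordinate of $\bC^*$ and $v=f_1/z_1$.
Write $\xi=(w,c)$, so that $w$ is a general point of $W$.
The morphism
$$
\rho\times{\rm id}:\rho^{-1}(B_1)\times\bC^*\to B_1\times\bC^*
$$
is projective, and is an isomorphism over $v\ne0$.
On its source the divisor of $v$ is the pull-back of $D$.

Projective direct images of mixed Hodge modules commute with nearby and vanishing cycles ([18], 2.14).
Hence they commute in the Grothendieck group with restriction to $\xi$, which is an iterated cone of such functors.
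So $e(u)$ may be computed from the cohomology of $\rho^{-1}(w)=\rho^{-1}(w)\times\{c\}$ with coefficients in the nearby cycles $\psi_v\bC$ of the source.

\smallskip
{\it Step 2: contribution of the strata.}
For $I\subset S$ with $I\cap S_x\ne\emptyset$, put
$$
E_I=\bigcap_{i\in I}E_i,\quad Z_I=E_I\cap\rho^{-1}(w),\quad
\partial Z_I=Z_I\cap\bigcup_{j\notin I}E_j,\quad Z_I^{\circ}=Z_I\setminus\partial Z_I.
$$
The $Z_I^{\circ}$ form a partition of $\rho^{-1}(w)$, since this fiber lies in $P$.
Near $w$ the variety $B_x$ is smooth and equal to $W$.
By generic smoothness all the maps $E_I\to B_x$ are smooth over a neighborhood of $w$.
Therefore $Z_I$ is smooth and projective (possibly empty), its normal bundle in $E_I$ is trivial of rank $d_{\Lambda}-1$, and $\partial Z_I$ has simple normal crossings.

Near a point of $Z_I^{\circ}$ we have $v=\eta\prod_{i\in I}\eta_i^{a_i}$, where $\eta$ is a unit and $\eta_i$ defines $E_i$.
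The Milnor fiber has the homotopy type of a disjoint union of $\gcd(a_i)_{i\in I}$ tori of dimension $|I|-1$, which are permuted cyclically by the monodromy.
The standard description of nearby cycles in the normal crossing case (see [19], [18], 3.3, and [7], 4.2) gives
$$
\cH^j\psi_v\bQ|_{Z_I^{\circ}}=\cH^0\psi_v\bQ|_{Z_I^{\circ}}\otimes\mwedge^j\bigl(\bQ(-1)^{|I|-1}\bigr).
$$
The first factor is of type $(0,0)$.
The second is constant, generated by the classes of the $d\eta_i/\eta_i$ with the relation $\sum_ia_i\,d\eta_i/\eta_i=0$.

The $\lambda$-eigenspace of $\cH^0\psi_v\bC|_{Z_I^{\circ}}$ is zero unless $I\subset S_{\beta}$.
If $I\subset S_{\beta}$, it is a local system $L_I$ of rank one with finite monodromy.
A local generator is the locally constant function
$$
\Bigl(\eta^{\beta}\prod_{i\in I}\eta_i^{\beta a_i}\Bigr)\exp(-\beta\log v).
$$
The expression in parentheses is a local generator of $\cN$, horizontal for the connection $d-\beta\,dv/v$.
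Thus $L_I$ is the sheaf of horizontal sections of $\cN|_{Z_I^{\circ}}$.
The residue of this connection along $E_j$ is $\lceil\beta a_j\rceil-\beta a_j$.
It lies in $[0,1)$, and it vanishes exactly when $j\in S_{\beta}$.
Hence the line bundle
$$
\cN_I=\cN\Bigl(-\sum_{j\in S_{\beta}\setminus I}E_j\Bigr)\Big|_{E_I}
$$
restricts on $Z_I$ to the Deligne extension of $L_I$ with residues in $(0,1]$.
This extension computes the Hodge filtration on cohomology with compact supports (see [18], 3.11):
$$
\Gr_F^pH_c^{p+q}(Z_I^{\circ},L_I)=H^q\bigl(Z_I,\Omega^p_{Z_I}(\log\partial Z_I)\otimes\cN_I\bigr).
$$
Adding the contributions of the strata, we obtain
$$
e(u)=\sum_I(1-u)^{|I|-1}\sum_p(-u)^p\chi\bigl(Z_I,\Omega^p_{Z_I}(\log\partial Z_I)\otimes\cN_I\bigr),
\leqno(1.4.3)
$$
where $I$ runs over the subsets of $S_{\beta}$ which meet $S_x$.

\smallskip
{\it Step 3: summation.}
The sheaf $\cN|_{P_{\beta}}$ has a finite filtration whose graded pieces are the $\cN_I$, for the same sets $I$.
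To construct it, start with $\cN$ and take the indices $j\in S_{\beta}$ one by one, beginning with those in $S_x$.
For each $j$, refine every graded piece $\cF$ obtained so far by the sequence $0\to\cF(-E_j)\to\cF\to\cF|_{E_j}\to0$.
This produces the $\cN_I$ for all $I\subset S_{\beta}$, and those with $I\cap S_x=\emptyset$ make up the subsheaf $\cN(-P_{\beta})$.

The residue sequence along $E_I$ and the conormal sequence of $Z_I\subset E_I$ give
$$
[\Omega^1_{\tY}(\log E)|_{Z_I}]=[\Omega^1_{Z_I}(\log\partial Z_I)]+(|I|+d_{\Lambda}-1)[\cO_{Z_I}]
$$
in the Grothendieck group of vector bundles on $Z_I$.
The operation $\sum_p(-u)^p\mwedge^p$ turns sums into products.
So the contribution of $\cN_I$ to the left side of (1.4.2) is $(1-u)^{d_{\Lambda}}$ times the term of index $I$ in (1.4.3).
This proves (1.4.2). \qed

\bigskip\bigskip
\centerline{\bf 2. Proof of the exact formulas}

\bigskip
In this section the first three theorems are deduced from Prop.~(1.4).
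Note that (1.4.1) forces $m_{\Lambda,\beta+k}=0$ unless $0\le k\le n_{\Lambda}$.

\medskip\noindent
{\bf 2.1.~Proof of Theorem~1.}
The constant term of (1.4.1) and Lemma~(1.3)(ii) give
$$
m_{\Lambda,\beta}=\chi_{\Lambda}(\cL_{\beta})=\kappa_{\Lambda,\beta}.
\leqno(2.1.1)
$$
Since $\lfloor\alpha D\rfloor=\lceil\alpha D\rceil-E+Q_{\alpha}$, the argument of Lemma~(1.3)(i) also gives
$$
\cG(\alpha)=\pi_*\bigl(\omega_{\tY}(E-\lceil\alpha D\rceil)|_{Q_{\alpha}}\bigr).
\leqno(2.1.2)
$$
Restriction from $Q_{\alpha}$ to $P_{\alpha}$ defines a map $\cG(\alpha)_x\to\cK(\alpha)$.
It is surjective, because both sides are quotients of $\cJ(\fa^{\alpha-\ep})_x$.
Hence $\kappa_{\Lambda,\beta}\le\mu_{\Lambda,\beta}$.

An element of $\Gamma_{\fm}\cG(\alpha)$ is a section of a line bundle on the reduced divisor $Q_{\alpha}$ which vanishes outside $P$.
If it also vanishes on $P_{\alpha}$, then it vanishes on a dense subset of $Q_{\alpha}$, and is zero.
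So $\Gamma_{\fm}\cM(\beta)$ injects into $\bigoplus_i\cK(\beta+i)$.
Both are then modules over $(\ocA/\fm\ocA)_{\rm red}$, of which $K(\Lambda)$ is a localization.
Therefore $\tau_{\Lambda,\beta}\le\kappa_{\Lambda,\beta}$. \qed

\medskip\noindent
{\bf 2.2.~Proof of Theorem~2.}
Take a morphism of resolutions $\sigma:Y'\to\tY$ such that all the $\fb_j\cO_{Y'}$ are invertible.
By Lemma~(1.3)(ii),
$$
\kappa_{\Lambda,\beta}(\fb_0^{k_0}\cdots\fb_n^{k_n})=\chi_{\Lambda}\Bigl(\cL'_{\beta}\otimes\bigotimes_j(\fb_j\cO_{Y'})^{\otimes k_j}\Bigr)
\leqno(2.2.1)
$$
for $k\in\bN^{n+1}$.
The right side is an Euler characteristic on a projective scheme of dimension $n_{\Lambda}$.
By Snapper's theorem it is a polynomial of degree at most $n_{\Lambda}$ in $k\in\bZ^{n+1}$.
This proves the first assertion, and (2.2.1) holds for the extended function.

The forms $dy_1,\dots,dy_j$ define a morphism $\sigma^*\cT\to\cO_{Y'}^{\,j}$.
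Let $\cV_j$ be its image.
The ideal of maximal minors of this morphism is $\cI_j\cO_{Y'}$, which is invertible.
Locally it is generated by one of the minors, and by Cramer's rule the corresponding $j$ columns form a basis of $\cV_j$.
Thus $\cV_j$ is locally free of rank $j$, and $\det\cV_j=\cI_j\cO_{Y'}$.
Forgetting the last coordinate gives surjections
$$
\sigma^*\cT=\cV_n\to\cV_{n-1}\to\dots\to\cV_0=0.
$$
The kernel of $\cV_j\to\cV_{j-1}$ is the line bundle
$$
\det\cV_j\otimes(\det\cV_{j-1})^{-1}=\fb_j\cO_{Y'}\otimes(\fb_{j-1}\cO_{Y'})^{-1}.
$$
Hence $\mwedge^p\sigma^*\cT$ has a filtration whose graded pieces are the products of $p$ of these line bundles with distinct indices.
By Lemma~(1.3)(iii) and (2.2.1),
$$
\chi_{\Lambda}(\cL_{\beta}\otimes\mwedge^p\cT)=\sum_{|I|=p}\kappa_{\Lambda,\beta}\Bigl(\prod_{j\in I}\fb_j\fb_{j-1}^{-1}\Bigr).
$$
It remains to substitute this in (1.4.1), multiply by $t^{\beta}$, and sum over $\beta$.
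The sum is finite, since $\cL'_{\beta}=0$ for all but finitely many $\beta$. \qed

\medskip\noindent
{\bf 2.3.~Proof of Theorem~3(i).}
Put $\beta=1-\gamma$.
Then $P_{\gamma}=P_{\beta}$ and $\lceil\beta D\rceil=D-\lfloor\gamma D\rfloor$.
Let $Z$ be the fiber of $P_{\beta}\to B_x$ over a general point $w\in W$.
The coefficient of $t^n$ in (1.4.1) gives
$$
m_{\Lambda,\beta+n_{\Lambda}}=(-1)^{n_{\Lambda}}\chi\bigl(Z,\cO_Z(-\lceil\beta D\rceil)\bigr).
$$
By generic flatness, $Z$ is cut out in $P_{\beta}$ by a regular sequence, namely the pull-back of local coordinates of $W$ at $w$.
So $Z$ is empty or a projective local complete intersection of pure dimension $n_{\Lambda}$, with dualizing sheaf $\omega_{\tY}(P_{\beta})|_Z$.
Also $\cO_Z(D)$ is trivial.
Serre duality therefore gives $m_{\Lambda,\beta+n_{\Lambda}}=\phi(0)$, where
$$
\phi(k)=\chi_{\Lambda}(\cF_k),\qquad
\cF_k=\omega_{\tY}(P_{\beta}-\lfloor\gamma D\rfloor-kG)|_{P_{\beta}}.
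$$

For $k\ge1$ and $i\ge0$ we have
$$
\lfloor(\gamma+i)D+(k-\delta)G\rfloor=\lfloor\gamma D\rfloor+iD+kG-P_{\beta}.
$$
By (1.2)(a), the sheaf $\cF_k(i)$ has no higher cohomology, and its space of sections is $\cJ(\fa^{\gamma+i}\fm^{k-\delta})/\cJ(\fa^{\gamma+i}\fm^k)$.
Hence $\phi(k)=\nu_{\Lambda,\gamma}(k)$ for $k\ge1$ by (1.2.1).
Since $\phi$ is a polynomial of degree at most $n_{\Lambda}$, we have $\sum_{k\ge0}(-1)^k\binom{n_{\Lambda}+1}{k}\phi(k)=0$.
This is the required formula. \qed

\medskip\noindent
{\bf 2.4.~Proof of Theorem~3(ii).}
Let $Y_1\to Y=(\bC^n,0)$ be the blow-up of the origin, with exceptional divisor $G_1=\bP^{n-1}$.
Choose $\sigma:Y_2\to Y_1$ such that $Y_2\to Y$ is a log resolution of $\fm\fc_1\cdots\fc_q$.
Let $R$ be a reduced normal crossing divisor on $Y_2$ containing the exceptional locus and the zeros of this ideal.
Over a neighborhood of a dense Zariski-open subset $U\subset G_1$, the map $\sigma$ is an isomorphism and $R$ coincides with $G_1$.

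Put $d=n-1$, take general linear coordinates $y_1,\dots,y_n$, and set
$$
h_k=y_1^d+\dots+y_d^d+y_n^k\qquad(n\le k\le\infty),
$$
where $y_n^{\infty}=0$.
The strict transform $H$ of $\{h_k=0\}$ in $Y_1$ restricts on $G_1$ to the divisor $V=\{y_1^d+\dots+y_d^d=0\}$.
This is a cone, smooth outside its vertex $p$, and it does not depend on $k$.
Since the coordinates are general, $p\in U$.
By Kleiman's theorem on general translates [12], $V\setminus\{p\}$ is also transversal to the restriction of $\sigma$ to each stratum of $R$ contained in $\sigma^{-1}(G_1)$.
Hence $\sigma^*H+R$ is a reduced normal crossing divisor at every point over $G_1\setminus\{p\}$.

At $p$, the divisor $V$ has an ordinary singularity of multiplicity $d$ in a manifold of dimension $d$, so its log canonical threshold is $1$.
Thus $\cJ(G_1,cV)$ is trivial at $p$ for $c<1$.
By inversion of adjunction ([14], Section~9.5), $\cJ(Y_1,cH+c'G_1)$ is then trivial at $p$ for all $c,c'\in[0,1)$.

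It follows that, for $c\in[0,1)$ and any effective $\bQ$-divisor $\Delta$ supported on $R$,
$$
\cJ(Y_2,c\,\sigma^*H+\Delta)=\cO_{Y_2}(-\lfloor\Delta\rfloor)\quad\text{near }\sigma^{-1}(G_1).
$$
The divisor of $h_k$ on $Y_1$ is $H+dG_1$.
Tensoring with $\omega_{Y_2}$ and taking the direct image on $Y$, we get from the birational transformation rule
$$
\cJ(h_k^c\,\fc_1^{c_1}\cdots\fc_q^{c_q})_0=\cJ(\fm^{dc}\,\fc_1^{c_1}\cdots\fc_q^{c_q})_0.
$$
The right side is independent of $k$.

It remains to see that the coefficient of $t^{\alpha}$ depends on $k$.
The reduced and nonreduced spectra differ only in the coefficient of $t^n$.
The reduced spectrum of $h_k$ is $s_d(t)^ds_k(t)$, where
$$
s_k(t)=\sum_{j=1}^{k-1}t^{j/k}\quad(k<\infty),\qquad s_{\infty}(t)=-t,
$$
see [8], (4.7.1) and Theorem~2(ii).
The exponents of $s_d(t)^d$ are exactly the elements of $d^{-1}\bZ\cap[1,d-1]$.

Suppose $1<\alpha<d$.
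Then $\alpha-a\in(0,1)$ for one of these exponents $a$, so $t^{\alpha}$ occurs when $k$ is sufficiently divisible.
It does not occur when $k$ is a large prime, because then $k$ divides the denominator of every exponent.
Suppose $\alpha=d$.
Then the coefficient is $0$ for finite $k$, and $-1$ for $k=\infty$. \qed

\bigskip\bigskip
\centerline{\bf 3. General elements and the $b$-function}

\bigskip
In this section we establish the two parts of Theorem~4.
Let $h$ denote the class of $\rho^*\cO(1)$ in the Grothendieck ring of vector bundles on $P$.

\medskip\noindent
{\bf 3.1.~Proposition.} {\it For $1\le k\le\ell$ we have $(N_{X_k}Y)_x=\bC^k$, and}
$$
m_{x,\beta}(X_k)=\chi\bigl(P,\cL_{\beta}\cdot(h-1)^{k-1}\bigr)\ \ge\sum_{d_{\Lambda}=k}\deg\Lambda\cdot m_{\Lambda,\beta}.
$$

\medskip\noindent
{\it Proof.}
Write ${\rm div}(\pi^*g_j)=D+H_j$.
The $H_j$ are pull-backs of general hyperplanes of $\bP^{r-1}$.
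By Bertini's theorem on the strata $E_I\subset P$, the divisor $E+H_1+\dots+H_{\ell}$ is reduced with simple normal crossings near $P$.
Let $\sigma:Y'\to\tY$ be the blow-up of $C=H_1\cap\dots\cap H_k$, and put $C'=\sigma^{-1}(C)$.
Then $Y'\to Y$ is a resolution for $X_k$, and its data are
$$
D'=\sigma^*D+C',\qquad E'=\sigma^*E+C',\qquad P'_{\beta}=\sigma^*P_{\beta}.
$$
Since $\lceil\beta\rceil=1$, we have $E'-\lceil\beta D'\rceil=\sigma^*(E-\lceil\beta D\rceil)$.

The map $\sigma$ identifies each fiber $Z$ of $(g_1:\dots:g_k):Y'\to\bP^{k-1}$ with the intersection of $k-1$ members of the linear system spanned by $H_1,\dots,H_k$.
Every such intersection meets $P$, because $\dim B_x=\ell-1\ge k-1$.
So the fiber over $x$ of the blow-up of $X_k$ is all of $\bP^{k-1}$, which means that $(N_{X_k}Y)_x=\bC^k$.

A general fiber $Z$ is smooth and transversal to $E$ near $P$, and its normal bundle in $Y'$ is trivial.
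By adjunction, $\omega_{Y'}|_Z=\omega_Z=\omega_{\tY}(k-1)|_Z$.
Hence $\cL'_{\beta}|_Z=\cL_{\beta}(k-1)|_Z$.
By the Koszul resolution, the class of this sheaf on $P$ is
$$
\cL_{\beta}\cdot h^{k-1}(1-h^{-1})^{k-1}=\cL_{\beta}\cdot(h-1)^{k-1}.
$$
The equality in the proposition now follows from (2.1.1) applied to $X_k$.

For the inequality, we may represent the same class by $\cL_{\beta}(k-1)|_Z$ with $Z$ the inverse image of a general linear subspace $L\subset\bP^{r-1}$ of codimension $k-1$.
The terms of its Koszul resolution are direct sums of the sheaves $\cL_{\beta+i}$ with $0\le i<k$.
These have no higher cohomology by Lemma~(1.3)(i), and so $\cL_{\beta}(k-1)|_Z$ has none.

If $d_{\Lambda}=k$, then $L$ meets $\bP(\Lambda)$ at $\deg\Lambda$ general points, and these are isolated reduced points of $L\cap B_x$.
The fibers of $P_{\beta}$ over them are open and closed in $P_{\beta}\cap Z$.
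Each contributes $\chi_{\Lambda}(\cL_{\beta})=m_{\Lambda,\beta}$ to the Euler characteristic.
The contribution of the rest of $P_{\beta}\cap Z$ is nonnegative, since there is no higher cohomology. \qed

\medskip\noindent
{\bf 3.2.~Proof of Theorem~4(i).}
The divisors $H_1,\dots,H_{\ell}$ have no common point on $P$, so their Koszul complex gives $(h-1)^{\ell}=0$.
Hence $h^i=\sum_{k=1}^{\ell}\binom{i}{k-1}(h-1)^{k-1}$.
By Lemma~(1.3)(i) we have $\dim\cK(\beta+i)=\chi(P,\cL_{\beta}\cdot h^i)$, and Prop.~(3.1) gives the displayed formula.
The last assertion holds because all the $m_{\Lambda,\beta}$ are nonnegative and $\cK(\beta+j)$ is a quotient of $\cG(\beta+j)_x$. \qed

\medskip\noindent
{\bf 3.3.~Proof of Theorem~4(ii).}
We use the conventions for filtered $\cD$-modules of [8], 1.1 and 1.3(ii).
Let $M=\cO_Y[\partial_1,\dots,\partial_r]$ be the direct image of $\cO_Y$ by the graph of $f$, where $\partial_j=\partial/\partial z_j$.
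The submodule $F_{k-n}M$ consists of the elements of degree at most $k$ in the $\partial_j$.
Put $\theta=\sum_j\partial_jz_j$.
The filtration $V$ of Kashiwara and Malgrange along $z=0$ is indexed so that $\theta-\gamma$ is nilpotent on $\Gr_V^{\gamma}M$.
Write $\alpha=\beta+k$.
The $\exp(-2\pi i\beta)$-part of the specialization is the filtered $\cD$-module
$$
(N,F)=\bigoplus_{\gamma\in\beta+\bZ}\Gr_V^{\gamma}(M,F)\quad\text{on }Y\times\bC^r.
$$
Let $\gamma_0$ be the smallest root of $b_f(-s)$ in $\beta+\bZ$, with $\gamma_0=\infty$ if there is none.
We claim that $N$ has the following property.

\smallskip\noindent
$(*)$ Each $F_pN$ is the direct sum of its generalized eigenspaces $F_pN^{\gamma}$ for $\theta$, with $\gamma\in\beta+\bZ$, and $F_pN^{\gamma}=0$ whenever $p+n+\gamma<\gamma_0$.

\smallskip
Put $U^l=(V^l\cD)\cdot1\subset M$.
By the definition in [4], $b_f(-\theta)U^0\subset U^1$.
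Commuting $\theta$ with operators of degree $l$ gives $b_f(l-\theta)U^l\subset U^{l+1}$ for all $l\in\bZ$.
Now $F_pM\subset U^{-p-n}$, and $U^l\subset V^{>\gamma}M$ for $l\gg0$.
So $F_p\Gr_V^{\gamma}M$ is killed by a product of operators $b_f(l-\theta)$ with $l\ge-p-n$.
If it is nonzero, then $b_f(l-\gamma)=0$ for one such $l$, and $\gamma_0\le\gamma-l\le\gamma+p+n$.
This proves $(*)$.

After a linear change of the $f_j$ we may assume $\xi=(x;1,0,\dots,0)$.
Take coordinates $y_j$ centered at $x$, and restrict successively to the zero sets of $y_1,\dots,y_n,z_r,\dots,z_2$.
At each step the pull-back is the cone of
$$
\Gr_V^1(N,F[1])\to\Gr_V^0(N,F),\qquad F[1]_p=F_{p-1},
$$
where $V$ is now taken along the coordinate in question.

Both terms again satisfy $(*)$.
Indeed, $V$ is stable under $\theta$, and hence compatible with the grading.
On $\Gr_V^a$, for $a=0,1$, the index $p$ increases by $a$.
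For a coordinate $y_j$ the degree $\gamma$ is unchanged.
For a coordinate $z_j$ the new Euler operator is $\theta-\partial_jz_j$, so $\gamma$ decreases by $a$.
In neither case does $p+\gamma$ decrease.

In the Grothendieck group, the restriction to the $z_1$-line is thus an alternating sum of filtered modules which satisfy $(*)$ and are direct summands of filtered modules underlying mixed Hodge modules.
The last restriction, to $z_1=1$, is non-characteristic and increases $p$ by $1$.
If $m_{\Lambda,\beta+k}\ne0$, then (1.1.1) shows that one of these modules $N'$ has $F_pN'\ne0$ on $\bC^*$ for $p=k-n_{\Lambda}-1$.
Hence $F_pN'^{\gamma}\ne0$ for all large $\gamma\in\beta+\bZ$.

The filtration $V$ of $N'$ at the origin is given by the grading, so $z_1:F_pN'^{\gamma}\to F_pN'^{\gamma+1}$ is bijective for $\gamma>0$ by [17], 3.2.1.
Therefore $F_pN'^{\beta}\ne0$, and $(*)$ gives
$$
\gamma_0\le p+n+\beta=\alpha+d_{\Lambda}-1.\eqno\qed
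$$

\bigskip\bigskip
\centerline{\bf 4. Examples}

\bigskip
In this section we illustrate the formulas and check that the bounds are sharp.

\medskip\noindent
{\bf 4.1.~Example.}
Let $0\le a\le b\le c$ be integers with $c>0$.
On $Y=\bC^2$ put $l_j=y_2-jy_1$, and let $X$ be defined by
$$
y_1^{e}\prod_{1\le j\le a}(l_j^3-y_1^6)\prod_{a<j\le b}l_j^2(l_j-y_1^2)\prod_{b<j\le c}l_j^2,
$$
where $e\in\{0,1\}$ is chosen so that the multiplicity $a_0$ at the origin is odd.
Blow up the origin, with exceptional curve $E_0$, and then blow up the points of $E_0$ given by $l_1,\dots,l_b$.
This is a resolution.
The new curves $E_1,\dots,E_b$ have the even multiplicity $a_0+3$, and $P_{1/2}$ is their disjoint union.
The divisor $Q_{1/2}$ consists of these curves and the strict transforms of the lines $l_j=0$ for $j>a$.

For $1\le j\le a$, the curve $E_j$ meets four other components of $D$, all of odd multiplicity.
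For $a<j\le b$ it meets three, of which two have odd multiplicity.
Since $D\cdot E_j=0$, the degree of $\omega_{\tY}(E-\lceil D/2\rceil)$ on $E_j$ is $-2+4-2$ or $-2+3-1$, that is, zero.
By (2.1.2) and Lemma~(1.3),
$$
\cG(1/2)\cong\bC^a\oplus\bigoplus_{a<j\le c}\cO_Y/(l_j),\qquad\cK(1/2)\cong\bC^b.
$$
Thus $(\tau_{\Lambda,1/2},\,m_{\Lambda,1/2},\,\mu_{\Lambda,1/2})=(a,b,c)$, while the graded $\cO_Y[z]$-module $\cM(1/2)=\cG(1/2)[z]$ does not depend on $b$.
In particular, $\cM(\beta)$ alone does not determine $m_{\Lambda,\beta}$.

\medskip\noindent
{\bf 4.2.~Example.}
Let $X\subset\bC^n$, $n\ge2$, be defined by a homogeneous polynomial $g$ of degree $d$ with an isolated singularity, and let $\pi$ be the blow-up of the origin.
Let $X'$ be the strict transform of $X$.
Then $\Theta_{\tY}(-\log G)=\pi^*\Theta_Y(-G)$, and $\cT$ is the kernel of the surjection from this bundle to $\cO_{X'}(X')$ defined by $dg/g$.
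Computing the minors, one finds that Theorem~2 applies with $A=dG$ and
$$
\fb_j=\fm^jg+\fm^{j+1}\Bigl(\frac{\partial g}{\partial y_{j+1}},\dots,\frac{\partial g}{\partial y_n}\Bigr).
$$
So in this case the auxiliary ideals are, away from the origin, the ideals of the polar varieties of $X$.

\medskip\noindent
{\bf 4.3.~Example.}
Let $\fa=(y_2^2-y_1^3,\,y_1^2y_2)$ on $\bC^2$.
Here $\ell=2$, the curve $X_1$ has an ordinary cusp, and $X_2=X$.
The only exponent of $X_1$ in $(0,1]$ is $5/6$.
The function $g_2$ has order $7$ on the normalization of $X_1$, so $\hSp(X,\Lambda)=\sum_{j=1}^7t^{j/7}$ by [8], 1.3(i).
Since $\fa$ is $\fm$-primary, $\cK(\alpha)=\cG(\alpha)$, and Theorem~4(i) gives
$$
\sum_{\alpha>0}\dim\cG(\alpha)\,t^{\alpha}=\frac{t^{5/6}}{1-t}+\frac{t}{(1-t)^2}\sum_{j=1}^7t^{j/7}.
$$
The log canonical threshold $5/6$ is not congruent modulo $\bZ$ to any exponent of $X$.
It is detected only by $X_1$.

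\medskip\noindent
{\bf 4.4.~Example.}
Let $1\le d\le n$ and $e>n-d+1$, and take
$$
\fa=(y_1,\dots,y_{d-1},\ y_d^e+\dots+y_n^e)\quad\text{on }\bC^n.
$$
Then $\Lambda=\bC^d$.
The spectrum is that of the last generator in the variables $y_d,\dots,y_n$, by [8], Cor.~3.4.
So $\beta=(n-d+1)/e$ is an exponent.
The log canonical threshold of $\fa$ is $\beta+d-1$.
It is the smallest jumping coefficient, and by [4] it is also the smallest root of $b_f(-s)$.
Hence both bounds $d_{\Lambda}-1$ in Theorem~4 are attained, for all values of $n$ and $d_{\Lambda}$.

\begin{thebibliography}{99}

\bibitem{1}
Alberich-Carrami\~nana, M., \`Alvarez Montaner, J., Dachs-Cadefau, F. and Gonz\'alez-Alonso, V., Poincar\'e series of multiplier ideals in two-dimensional local rings with rational singularities, Adv. Math. 304 (2017), 769--792.

\bibitem{2}
\`Alvarez Montaner, J. and N\'u\~nez-Betancourt, L., Poincar\'e series of multiplier and test ideals, Rev. Mat. Iberoam. 38 (2022).

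\bibitem{3}
Budur, N., On Hodge spectrum and multiplier ideals, Math. Ann. 327 (2003), 257--270.

\bibitem{4}
Budur, N., Musta\c t\u a, M. and Saito, M., Bernstein-Sato polynomials of arbitrary varieties, Compos. Math. 142 (2006), 779--797.

\bibitem{5}
Budur, N. and Saito, M., Multiplier ideals, $V$-filtration, and spectrum, J. Algebraic Geom. 14 (2005), 269--282.

\bibitem{6}
Budur, N. and Saito, M., Jumping coefficients and spectrum of a hyperplane arrangement, Math. Ann. 347 (2010), 545--579.

\bibitem{7}
Denef, J. and Loeser, F., Motivic Igusa zeta functions, J. Algebraic Geom. 7 (1998), 505--537.

\bibitem{8}
Dimca, A., Maisonobe, Ph. and Saito, M., Spectrum and multiplier ideals of arbitrary subvarieties, Ann. Inst. Fourier 61 (2011), 1633--1653. (Our numbering refers to arXiv:0705.4197v1.)

\bibitem{9}
Dirks, B., Some applications of microlocalization for local complete intersection subvarieties, arXiv:2310.15277.

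\bibitem{10}
Ein, L., Lazarsfeld, R., Smith, K.E. and Varolin, D., Jumping coefficients of multiplier ideals, Duke Math. J. 123 (2004), 469--506.

\bibitem{11}
Galindo, C. and Monserrat, F., The Poincar\'e series of multiplier ideals of a simple complete ideal in a local ring of a smooth surface, Adv. Math. 225 (2010), 1046--1068.

\bibitem{12}
Kleiman, S.L., The transversality of a general translate, Compos. Math. 28 (1974), 287--297.

\bibitem{13}
Koltai, L., L\'aszl\'o, T. and N\'emethi, A., Multiplier ideals of normal surface singularities, arXiv:2407.13413.

\bibitem{14}
Lazarsfeld, R., Positivity in algebraic geometry II, Springer, Berlin, 2004.

\bibitem{15}
Nakayama, N., The lower semi-continuity of the plurigenera of complex varieties, in Algebraic Geometry (Sendai, 1985), Adv. Stud. Pure Math. 10, 1987, pp. 551--590.

\bibitem{16}
Pande, S., Multiplicities of jumping numbers, arXiv:2102.07080.

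\bibitem{17}
Saito, M., Modules de Hodge polarisables, Publ. RIMS, Kyoto Univ. 24 (1988), 849--995.

\bibitem{18}
Saito, M., Mixed Hodge modules, Publ. RIMS, Kyoto Univ. 26 (1990), 221--333.

\bibitem{19}
Steenbrink, J.H.M., Mixed Hodge structure on the vanishing cohomology, in Real and Complex Singularities (Oslo, 1976), Sijthoff \& Noordhoff, 1977, pp. 525--563.

\bibitem{20}
Van Proeyen, L. and Veys, W., The monodromy conjecture for zeta functions associated to ideals in dimension two, Ann. Inst. Fourier 60 (2010), 1347--1362.

\bibitem{21}
Verdier, J.-L., Sp\'ecialisation de faisceaux et monodromie mod\'er\'ee, Ast\'erisque 101--102 (1983), 332--364.

\end{thebibliography}
\end{document}
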